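\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}

\begin{document}

\title{An oscillation count and the turning point principle\\ for gaseous stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the turning point principle of Lin and Zeng for
non-rotating stars of the Euler-Poisson system, under their assumptions and in
their function spaces. The number of unstable modes is shown to equal the
number of interior zeros of the derivative of the enclosed mass with respect to
the center density. At the surface of the star, the Pr\"ufer angle that counts
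these zeros is the direction of the tangent to the mass-radius curve in
logarithmic coordinates. This gives a closed formula for the number of unstable
modes, from which the principle is read off. No Hamiltonian index theory,
compact embedding or perturbation of eigenvalues is used.
\end{abstract}

\section{Introduction}

The density $\rho\geq0$ and velocity $u$ of a barotropic gas moving in its own
gravitational field in $\mathbf{R}^3$ obey the Euler-Poisson system
\begin{equation}\label{EP}
\rho_t+\nabla\cdot(\rho u)=0,\qquad
\rho(u_t+u\cdot\nabla u)=-\nabla P(\rho)-\rho\nabla V_\rho,
\end{equation}
where $V_\rho=-|x|^{-1}*\rho$. As in \cite{LZ}, the pressure is required to satisfy
\begin{equation}\label{P}
P\in C^1(0,\infty),\quad P'>0,\quad
\lim_{s\to0+}s^{1-\gamma_0}P'(s)=K>0\ \text{ for some }
\gamma_0\in\left(\tfrac65,2\right).
\end{equation}
Define $\Phi$ by $\Phi''(s)=P'(s)/s$ and $\Phi(0)=\Phi'(0)=0$.

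For each center density $\mu$ in a maximal interval $(0,\mu_{\max})$ there is a
static radial solution $(\rho_\mu,0)$, called a non-rotating star, which
occupies a ball $S=\{|x|<R(\mu)\}$ and has mass $M(\mu)$. Both $R$ and $M$ are
$C^1$ functions of $\mu$ (see Section \ref{S:stars}). Linearizing \eqref{EP} at
this solution gives $\partial_t(\sigma,v)=\CA_\mu(\sigma,v)$, where
\begin{equation}\label{A}
\CA_\mu(\sigma,v)=\Big(-\nabla\cdot(\rho_\mu v),\
-\nabla\big(\Phi''(\rho_\mu)\sigma+V_\sigma\big)\Big)
\end{equation}
acts in the complexified energy space
\[
X\times Y=L^2\big(S;\Phi''(\rho_\mu)\,dx\big)\times L^2(S;\rho_\mu\,dx)^3 .
\]
Here $\sigma$ is extended by zero outside $S$, derivatives are distributional in
$S$, and the domain of $\CA_\mu$ consists of all pairs for which \eqref{A} lies
in $X\times Y$. This is the operator $\mathcal J_\mu\mathcal L_\mu$ of
\cite{LZ}; no symmetry is imposed on the perturbations. Let $n^u(\mu)$ be the
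sum of the algebraic multiplicities of its eigenvalues with positive real part.
We prove the following turning point principle (TPP), which is Theorem 1.1 of
\cite{LZ}.

\begin{theorem}\label{T:TPP}
Assume \eqref{P}. The number $n^u(\mu)$ is finite and is determined by the
mass-radius curve $\mu\mapsto(R(\mu),M(\mu))$. Moreover:

(i) For small $\mu$, $n^u(\mu)=1$ if $\gamma_0\in(\frac65,\frac43)$, and
$n^u(\mu)=0$ if $\gamma_0\in(\frac43,2)$.

(ii) $n^u$ changes only across mass extrema: if $M$ has no local extremum in an
open interval $I$, then $n^u$ is constant on $\{\mu\in I: M'(\mu)\neq0\}$.

(iii) If $M'(\mu_*)=0$, then $R'(\mu_*)\ne0$, and for all $\mu$ near $\mu_*$
\begin{equation}\label{jump}
n^u(\mu)=
\begin{cases}
n^u(\mu_*)+1&\text{if }M'(\mu)R'(\mu)>0,\\
n^u(\mu_*)&\text{if }M'(\mu)R'(\mu)\le0.
\end{cases}
\end{equation}
Thus, as $\mu$ increases through a mass extremum, one unstable mode is gained if
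$M'R'$ passes from negative to positive (a counterclockwise bend), and one is
lost if it passes from positive to negative (a clockwise bend).
\end{theorem}

Part (iii) also gives the value of $n^u$ at critical points of $M$ that are not
extrema. There $n^u$ can have a removable jump, a possibility already noted in
the proof in \cite{LZ}. All three parts follow from one formula.

\begin{theorem}\label{T:angle}
Assume \eqref{P}. The complex number $R'/R+iM'/M$ does not vanish on
$(0,\mu_{\max})$, and it has a continuous argument $\Theta(\mu)>0$ with
\begin{equation}\label{limit}
\lim_{\mu\to0+}\Theta(\mu)=\pi-\arctan\frac{3\gamma_0-4}{2-\gamma_0}
\in\Big(\frac\pi2,\frac{3\pi}2\Big).
\end{equation}
The unstable eigenvalues of $\CA_\mu$ are real and semisimple, and
\begin{equation}\label{formula}
n^u(\mu)=\Big\lceil\frac{\Theta(\mu)}{\pi}\Big\rceil-1 .
\end{equation}
\end{theorem}

The TPP comes from the astrophysical literature of the 1960s; see \cite{HTWW}.
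Counting unstable radial modes by the nodes of a zero-frequency solution is also
an old idea, and both methods appear in the catalogue of Bardeen, Thorne and
Meltzer \cite{BTM}. The rigorous theorem is due to Lin and Zeng \cite{LZ}. They
develop an index and trichotomy theory for separable Hamiltonian PDEs, and
express $n^u$ as the Morse index of a Schr\"odinger operator minus a correction
for the mass constraint. They then follow both terms through the critical points
of $M$ and of $M/R$. The same framework is used for relativistic stars in
\cite{HL} and for non-isentropic stars in \cite{LWZ}.

The closest recent works are those of Lam \cite{Lam} and of Hao and Xu
\cite{HX}. They treat liquid stars, whose density is positive at the surface.
They build the mass constraint into the unknown, use the derivative of the
enclosed mass along the family as a marginal mode, and state the jump rule at
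nondegenerate critical points of $M$. The same marginal mode is central here.

Our method is as follows. Let $m(r)$ be the mass inside radius $r$. The
derivatives of $\Phi'(\rho_\mu)$ and $m$ along the family solve a planar linear
system that is regular at the surface. Its solution turns counterclockwise as
$r$ increases, and its value at $r=R$ is the tangent to the mass-radius curve.
Hence the right side of \eqref{formula} is the number $N$ of zeros of
$\partial_\mu m$ in $(0,R)$. These zeros cut the star into $N+1$ shells. A
perturbation that preserves the mass of every shell has nonnegative energy,
which gives $n^u\le N$. The restrictions of $\partial_\mu m$ to the $N$ inner
shells have zero energy, which gives $n^u\ge N$. The count is made for one star
at a time, so no spectrum has to be followed as $\mu$ varies.

From \cite{LZ} we take the functional setting, the passage to a second order
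equation for the velocity, and the ideas of rescaling small stars to Lane-Emden
stars and of varying the polytropic index. None of the results of that paper is
used. The definition of the velocity operator by a closed form also appears in
\cite{LWZ}. The Pr\"ufer angle and Picone's identity are standard tools of Sturm
theory \cite[Ch.~XI]{Hartman}. Lemma \ref{L:nonradial} is the Antonov-Lebovitz
inequality (see \cite{Leb}, and \cite{AP} for an earlier simplified proof), and
we claim no novelty for it. Apart from routine analysis, we quote only the
representation theorem for closed forms, the multipole expansion of the Newton
kernel, and the finiteness of the Lane-Emden radius. The other theorems of
\cite{LZ}, on the imaginary spectrum and on exponential trichotomy, are not
needed and are not reproved.

Section 2 contains an abstract counting result. Section 3 constructs the angle
$\Theta$, checks the hypotheses of that result for \eqref{A}, and proves the two
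theorems.

\section{Unstable modes of separable systems}\label{S:abstract}

Let $X,Y$ be complex Hilbert spaces, let $B:Y\supset D(B)\to X$ be closed and
densely defined, and let $L:X\to X$ be bounded and self-adjoint. Put
\[
\CA(\sigma,v)=(Bv,-B^*L\sigma),\qquad Q(v)=(LBv,Bv)_X ,
\]
with $v\in D(B)$ and $L\sigma\in D(B^*)$. For an integer $N\geq0$ we assume:

\begin{enumerate}
\item[(\textbf{H1})] $Q(v)\ge\frac12\|Bv\|_X^2-C\|v\|_Y^2$ on $D(B)$, for some $C>0$.
\item[(\textbf{H2})] $Q\geq0$ on a subspace of $D(B)$ of codimension at most $N$.
\item[(\textbf{H3})] $Q$ vanishes on an $N$-dimensional subspace $Y_0\subset D(B)$
with $Y_0\cap\ker(B^*LB)=\{0\}$.
\end{enumerate}

\begin{proposition}\label{P:count}
Under (\textbf{H1-3}), the eigenvalues of $\CA$ with positive real part are real
and semisimple, and their total multiplicity is $N$.
\end{proposition}

\begin{proof}
By (\textbf{H1}) the densely defined form $Q$ is closed and bounded below. The
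representation theorem \cite[Ch.~VI, \S2]{Kato} associates with such a form a
self-adjoint operator $T$, bounded below, with two properties. First, $Tv=g$
holds exactly when $v\in D(B)$ and $(LBv,B\varphi)_X=(g,\varphi)_Y$ for all
$\varphi\in D(B)$; that is, $T=B^*LB$. Second, $Q(v)=\int s\,d\|E_sv\|^2$ for
$v\in D(B)$, where $E$ is the spectral resolution of $T$.

Let $Y_-\subset D(T)$ be the spectral subspace for $(-\infty,0)$. Since $Q<0$ on
$Y_-\setminus\{0\}$, (\textbf{H2}) gives $\dim Y_-\le N$. If $\dim Y_-<N$, some
nonzero $v\in Y_0$ is orthogonal to $Y_-$. Its spectral measure lives on
$[0,\infty)$, so $Q(v)=0$ forces $Tv=0$, contrary to (\textbf{H3}). Hence
$\dim Y_-=N$, and $Y_-$ is spanned by eigenvectors of $T$.

For $\operatorname{Re}\lambda>0$, the equation $\CA(\sigma,v)=\lambda(\sigma,v)$
is equivalent to $\sigma=Bv/\lambda$ and $Tv=-\lambda^2v$. So such eigenvalues
are real, and their geometric multiplicities add up to $N$. If $(\sigma,v)$ is
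an eigenvector and $(\CA-\lambda)(\sigma_1,v_1)=(\sigma,v)$, then
$Bv_1=\lambda\sigma_1+\sigma$, and applying $B^*L$ gives
$(T+\lambda^2)v_1=-2\lambda v$. Taking the inner product with $v$ yields $v=0$,
hence $\sigma=0$, a contradiction. So there are no Jordan chains.
\end{proof}

\section{Stability of non-rotating stars}

\subsection{The stars and the angle $\Theta$}\label{S:stars}

Let $F$ be the inverse function of $\Phi'$, extended by zero to $(-\infty,0]$,
and let $n_0=1/(\gamma_0-1)\in(1,5)$. By \eqref{P}, with $c=(n_0K)^{-n_0}$,
\begin{equation}\label{F}
F(t)\sim c\,t^{n_0},\qquad F'(t)=1/\Phi''(F(t))\sim c\,n_0t^{n_0-1}
\qquad(t\to0+).
\end{equation}
In particular $F$ is $C^1$ across $0$. The equilibrium with center density $\mu$
is $\rho=\rho_\mu=F(y)$, where $y(r)$ solves $\Delta y=-4\pi F(y)$ with
$y(0)=a:=\Phi'(\mu)$ and $y'(0)=0$. Equivalently,
\begin{equation}\label{volterra}
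y(r)=a-4\pi\int_0^r s\Big(1-\frac sr\Big)F(y(s))\,ds .
\end{equation}
This Volterra equation has a locally bounded kernel, and $F$ is Lipschitz on
$(-\infty,a]$. So it has a unique solution on $[0,\infty)$, which is $C^1$ in
$(r,a)$, and
\[
y'=-\frac{m}{r^2}<0\quad(r>0),\qquad m(r)=4\pi\int_0^rs^2F(y(s))\,ds .
\]
Suppose that $y$ has a zero $R$. The zero is simple, so $R$ and $M=m(R)$ are
$C^1$ in $a$. We let $(0,\mu_{\max})$ be the largest interval of the form
$(0,\mu_1)$ on which this happens; Lemma \ref{L:angle} shows that it is not empty.

Put $\eta=\partial_ay$, $w=\partial_am$ and $\kappa=4\pi r^2F'(y)$. Then
$\kappa>0$ on $(0,R)$, and
\begin{equation}\label{jacobi}
\eta'=-\frac{w}{r^2},\qquad w'=\kappa\eta,\qquad \eta(0)=1,\quad
w=O(r^3)\ \text{ as }r\to0 .
\end{equation}
This linear system has continuous coefficients on $(0,\infty)$, so $\eta$ and
$w$ have no common zero. Let $\theta(r)$ be the continuous argument of
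\[
z(r)=R\,\eta(r)+i\,w(r)
\]
with $\theta(0)=0$, and define $\Theta=\theta(R)$. By \eqref{jacobi},
\[
\theta'=R\,|z|^{-2}\big(\kappa\eta^2+w^2/r^2\big)>0\quad\text{on }(0,R).
\]
Therefore $\Theta>0$, and the number of zeros of $w$ in $(0,R)$ is
\begin{equation}\label{N}
N=\lceil\Theta/\pi\rceil-1 .
\end{equation}
Now differentiate $y(R)=0$ and $m(R)=M$ in $a$. Since $y'(R)=-M/R^2$ and
$m'(R)=0$, we get $\eta(R)=MR^{-2}\partial_aR$ and $w(R)=\partial_aM$. Thus
\begin{equation}\label{tangent}
0\neq z(R)=M\Big(\frac{\partial_aR}{R}+i\,\frac{\partial_aM}{M}\Big)
=\frac{M}{\Phi''(\mu)}\Big(\frac{R'(\mu)}{R}+i\,\frac{M'(\mu)}{M}\Big),
\end{equation}
and $\Theta$ is an argument of $R'/R+iM'/M$.

\begin{lemma}\label{L:angle}
We have $\mu_{\max}>0$. The angle $\Theta$ is continuous on $(0,\mu_{\max})$ and
satisfies \eqref{limit}.
\end{lemma}

\begin{proof}
\emph{Step 1. Continuity in the nonlinearity.} Let $\CF$ be the set of
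$f\in C^1[0,1]$ with $f(0)=f'(0)=0$ and $f'>0$ on $(0,1]$, extended by zero to
the left. For $f\in\CF$, define $y$ and $(\eta,w)$ by \eqref{volterra} and
\eqref{jacobi} with $(F,a)=(f,1)$. If $y$ has a zero $R$, write $\Theta[f]$ for
the resulting angle.

Suppose this is so, and let $f_j\in\CF$ converge to $f$ in $C^1[0,1]$. Apply
Gronwall's inequality to \eqref{volterra} and then to
\[
\eta(r)=1-4\pi\int_0^rs\Big(1-\frac sr\Big)f'(y(s))\,\eta(s)\,ds .
\]
It gives $(y_j,\eta_j,w_j)\to(y,\eta,w)$ locally uniformly on $[0,\infty)$. As
$y$ is strictly decreasing, $y_j$ has a zero $R_j$ for large $j$, and
$R_j\to R$. The paths $t\mapsto z_j(tR_j)$ converge uniformly on $[0,1]$ to the
path $z(tR)$, which avoids the origin. Hence $\Theta[f_j]\to\Theta[f]$. So
$\Theta[\,\cdot\,]$ is continuous and its domain is open in $\CF$.

\emph{Step 2. Polytropes.} For $f(t)=t^n$ with $1<n<5$, $y$ is a Lane-Emden
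function and has a finite zero \cite[Ch.~IV]{Chandra}. The solution with initial
value $a$ is $a\,y(a^{(n-1)/2}r)$, and its mass function is
$a^{(3-n)/2}m(a^{(n-1)/2}r)$. By \eqref{tangent},
\[
z(R)=\tfrac12M\big((1-n)+i(3-n)\big).
\]
For $n=3$ we have $w=rm'$, which is positive on $(0,R)$ and zero at $R$, so
$\Theta[t^3]=\pi$. Since $\Theta[t^n]$ is continuous in $n$ by Step 1,
\begin{equation}\label{poly}
\Theta[t^n]=\pi-\arctan\frac{3-n}{n-1},\qquad 1<n<5 .
\end{equation}

\emph{Step 3. Scaling.} Let $a=\Phi'(\mu)$, $\ell=(\mu/a)^{1/2}$ and
$f_\mu(t)=F(at)/F(a)$. If tildes denote the objects attached to $f_\mu$, then
\[
y(r)=a\tilde y(\ell r),\quad \eta(r)=\tilde\eta(\ell r),\quad
w(r)=\ell^{-1}\tilde w(\ell r),\quad R=\ell^{-1}\tilde R .
\]
Thus $z(r)=\ell^{-1}\tilde z(\ell r)$ and $\Theta(\mu)=\Theta[f_\mu]$. The map
$\mu\mapsto f_\mu$ is continuous into $C^1[0,1]$, and \eqref{F} gives
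$f_\mu\to t^{n_0}$ in $C^1[0,1]$ as $\mu\to0$. The lemma follows from Step 1 and
\eqref{poly}, because $(3-n_0)/(n_0-1)=(3\gamma_0-4)/(2-\gamma_0)$.
\end{proof}

\subsection{The linearized operator}\label{S:operator}

Fix $\mu\in(0,\mu_{\max})$ and write $\Phi''$ for $\Phi''(\rho)$. The density
$\rho=F(y)$ is $C^1$, with $\rho(R)=\rho'(R)=0$, and $1/\Phi''=F'(y)$ is bounded
in $S$. So $X$ embeds in $L^2(S)$. The kernel $|x|^{-1}$ is locally square
integrable and its gradient is locally integrable. Hence for $\sigma\in X$ the
potential $V_\sigma$ is continuous and
$\|V_\sigma\|_{H^1(S)}\le C\|\sigma\|_X$. Define
\[
L\sigma=\sigma+\frac{V_\sigma}{\Phi''},\qquad Bv=-\nabla\cdot(\rho v),\qquad
D(B)=\{v\in Y: Bv\in X\}.
\]
Then $L$ is bounded and self-adjoint on $X$, with
\[
(L\sigma,\sigma)_X=\int_S\Phi''|\sigma|^2dx
-\iint_{S\times S}\frac{\sigma(x)\overline{\sigma(x')}}{|x-x'|}\,dx\,dx' .
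\]
The operator $B$ is densely defined because $C_c^1(S)^3\subset D(B)$. It is
closed because convergence in $X$ or $Y$ implies convergence in $L^2_{loc}(S)$.

\begin{lemma}\label{L:green}
Let $\tau\in X$ and $g=\Phi''\tau$. Then $\tau\in D(B^*)$ if and only if
$\nabla g\in Y$, and in that case $B^*\tau=\nabla g$.
\end{lemma}

\begin{proof}
For necessity, test with $v=\varphi/\rho$, where $\varphi\in C_c^\infty(S)^3$.
For sufficiency we must show, for real $g$ and real $v\in D(B)$, that
\begin{equation}\label{green}
\int_Sg\,Bv\,dx=\int_S\rho\,\nabla g\cdot v\,dx .
\end{equation}
Both integrands are in $L^1(S)$. Replacing $g$ by $\max(-k,\min(g,k))$ and
letting $k\to\infty$ by dominated convergence, we may assume that $g$ is
bounded. Let $\chi_\varepsilon(r)$ equal $1$ for $r\le R-2\varepsilon$, equal
$0$ for $r\ge R-\varepsilon$, and be linear in between. Then \eqref{green} holds
for $\chi_\varepsilon g$, which is in $H^1$ and has compact support in $S$. The
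term containing $\nabla\chi_\varepsilon$ is at most
$\|g\|_\infty\|v\|_Y\|\nabla\chi_\varepsilon\|_Y$, and
$\|\nabla\chi_\varepsilon\|_Y^2\le C\rho(R-2\varepsilon)/\varepsilon\to0$.
Letting $\varepsilon\to0$ proves \eqref{green}.
\end{proof}

By this lemma, $\CA_\mu$ is the operator $\CA$ of Section \ref{S:abstract}, with
the same domain. Taking $g=1$ gives conservation of mass,
\begin{equation}\label{mass}
\int_SBv\,dx=0\qquad(v\in D(B)).
\end{equation}
Taking $g=V_{Bv}$ gives
\[
Q(v)=\|Bv\|_X^2+(\nabla V_{Bv},v)_Y\ge\|Bv\|_X^2-C\|Bv\|_X\|v\|_Y ,
\]
which implies (\textbf{H1}).

\subsection{Non-radial perturbations}

\begin{lemma}\label{L:nonradial}
If $\sigma\in X$ has mean zero on almost every sphere $|x|=r$, then
$(L\sigma,\sigma)_X\geq0$.
\end{lemma}

\begin{proof}
For $r\neq s$ write $r_<=\min(r,s)$ and $r_>=\max(r,s)$. By the multipole
expansion, the operator on $L^2(\mathbb S^2)$ with kernel
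$|r\omega-s\omega'|^{-1}$ multiplies spherical harmonics of degree $l$ by
$\frac{4\pi}{2l+1}\,r_<^l/r_>^{l+1}$. On functions of mean zero its norm is
therefore $G(r,s)=\frac{4\pi}3\,r_</r_>^2$.

Let $h=-\rho'=F'(y)\,m/r^2$, which is positive on $(0,R)$. An integration by
parts gives
\[
\int_0^RG(r,s)h(s)s^2ds
=\frac{4\pi}3\Big(\frac1{r^2}\int_0^rs^3h(s)\,ds+r\rho(r)\Big)
=\frac{m(r)}{r^2}=\Phi''h(r).
\]
Put $b(r)=\|\sigma(r\,\cdot)\|_{L^2(\mathbb S^2)}$. Using
$2b(r)b(s)\le b(r)^2\frac{h(s)}{h(r)}+b(s)^2\frac{h(r)}{h(s)}$ and the symmetry
of $G$, we obtain
\begin{align*}
\iint\frac{\sigma(x)\overline{\sigma(x')}}{|x-x'|}\,dx\,dx'
&\le\int_0^R\!\!\int_0^R G(r,s)\,b(r)b(s)\,r^2s^2\,dr\,ds\\
&\le\int_0^R\Phi''\,b(r)^2r^2dr=\|\sigma\|_X^2 .\qedhere
\end{align*}
\end{proof}

\subsection{Radial perturbations}

Let $\sigma\in X$ be radial with $\int_S\sigma\,dx=0$, and put
$q(r)=\int_{|x|<r}\sigma\,dx$. Then $q'=4\pi r^2\sigma$, $q(0)=q(R)=0$, and
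$V_\sigma'=q/r^2$. Integrating $\int_0^RV_\sigma\bar q'\,dr$ by parts gives
\begin{equation}\label{radial}
(L\sigma,\sigma)_X=\int_0^R\Big(\frac{|q'|^2}{\kappa}-\frac{|q|^2}{r^2}\Big)dr .
\end{equation}
Let $r_1<\dots<r_N$ be the zeros of $w$ in $(0,R)$, and set $r_0=0$ and
$r_{N+1}=R$. The next two lemmas verify (\textbf{H2}) and (\textbf{H3}) with
this $N$.

\begin{lemma}\label{L:upper}
If $v\in D(B)$ and $\int_{|x|<r_j}Bv\,dx=0$ for $j=1,\dots,N$, then $Q(v)\ge0$.
\end{lemma}

\begin{proof}
Write $Bv=\sigma+\sigma_1$, where $\sigma$ is the spherical average of $Bv$.
Since $L\sigma$ is radial, $(L\sigma,\sigma_1)_X=0$, and Lemma
\ref{L:nonradial} gives $Q(v)\ge(L\sigma,\sigma)_X$. By the hypothesis and
\eqref{mass}, the function $q$ in \eqref{radial} vanishes at
$r_0,\dots,r_{N+1}$. Treating real and imaginary parts separately, we may take
$q$ real. On each interval $(r_{j-1},r_j)$, \eqref{jacobi} yields Picone's
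identity
\begin{equation}\label{picone}
\frac{q'^2}{\kappa}-\frac{q^2}{r^2}
=\frac1\kappa\Big(q'-\frac{\kappa\eta}{w}\,q\Big)^2
+\Big(\frac{\eta\,q^2}{w}\Big)' .
\end{equation}
We claim that $\eta q^2/w\to0$ at each endpoint $e$ of the interval. This is
clear if $w(e)\ne0$. If $w(e)=0$, then $\eta(e)\ne0$ and
$w(r)\sim\eta(e)\int_e^r\kappa$ as $r\to e$. By the Cauchy-Schwarz inequality,
\[
q(r)^2\le\Big|\int_e^r\kappa\Big|\,\Big|\int_e^r\frac{q'^2}{\kappa}\Big|
=o(|w(r)|),
\]
which proves the claim. Integrating \eqref{picone} over each interval and
summing shows that \eqref{radial} is nonnegative.
\end{proof}

\begin{lemma}\label{L:lower}
For $c_1,\dots,c_N\in\mathbf C$ and $c_{N+1}=0$, let $q=c_jw$ on
$[r_{j-1},r_j]$, and define
\[
v(x)=-\frac{q(|x|)}{4\pi|x|^3\rho(x)}\,x .
\]
Then $v\in D(B)$ and $Q(v)=0$. Moreover, $B^*LBv=0$ only if all $c_j$ vanish.
\end{lemma}

\begin{proof}
We have $w(r_j)=0$ for $j\le N$, and $w=O(r^3)$, $w'=O(r^2)$ at the origin. So
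$\rho v$ is Lipschitz with compact support in $S$. Hence $v\in D(B)$, and
$\sigma=Bv=q'/(4\pi r^2)$ satisfies $\Phi''\sigma=c_j\eta$ on $(r_{j-1},r_j)$.
Since $w'^2/\kappa-w^2/r^2=(\eta w)'$, formula \eqref{radial} gives
\[
Q(v)=\sum_{j=1}^N|c_j|^2\,\big[\eta w\big]_{r_{j-1}}^{r_j}=0 .
\]
If $B^*L\sigma=0$, then $\Phi''\sigma+V_\sigma$ is constant in $S$. As
$V_\sigma$ is continuous, $\Phi''\sigma$ has no jump at $r_j$, and
$\eta(r_j)\ne0$ forces $c_j=c_{j+1}$ for $j=1,\dots,N$. Thus every $c_j$ equals
$c_{N+1}=0$.
\end{proof}

\subsection{The turning point principle}

\begin{proof}[Proof of Theorem \ref{T:angle}]
The assertions about $\Theta$ were proved in Section \ref{S:stars}. Section
\ref{S:operator} and Lemmas \ref{L:upper} and \ref{L:lower} verify
(\textbf{H1-3}) for $\CA_\mu$. By Proposition \ref{P:count}, the unstable
eigenvalues are real and semisimple and $n^u(\mu)=N$. Now \eqref{N} gives
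\eqref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:TPP}]
The angle $\Theta$ is the only continuous argument of $R'/R+iM'/M$ that lies in
$(\frac\pi2,\frac{3\pi}2)$ for small $\mu$. So the mass-radius curve determines
$\Theta$, and by \eqref{formula} it determines $n^u$. Note that $M'$ has the
sign of $\sin\Theta$ and $R'$ has the sign of $\cos\Theta$.

(i) The limit \eqref{limit} lies in $(\pi,\frac{3\pi}2)$ if $\gamma_0<\frac43$,
and in $(\frac\pi2,\pi)$ if $\gamma_0>\frac43$.

(ii) The function $M$ is monotone on $I$, so $\sin\Theta$ does not change sign
there. The connected set $\Theta(I)$ therefore lies in one interval
$[k\pi,(k+1)\pi]$, and $n^u=k$ at every point of $I$ where $M'\ne0$.

(iii) Here $\Theta(\mu_*)=k\pi$ for an integer $k\geq1$, so $R'(\mu_*)\neq0$ and
$n^u(\mu_*)=k-1$. For $\mu$ near $\mu_*$ we have $|\Theta-k\pi|<\pi/2$, so
$M'R'$ has the sign of $\Theta-k\pi$. Hence \eqref{formula} gives \eqref{jump}.
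\end{proof}

\subsection{Examples}

Two applications in \cite{LZ} can be read directly from \eqref{formula}.

1. \emph{Polytropic stars.} If $P$ is a multiple of $\rho^{\gamma_0}$, then
$f_\mu=t^{n_0}$ for every $\mu$, and $\Theta$ is the constant in \eqref{limit}.
So $n^u\equiv1$ for $\gamma_0\in(\frac65,\frac43)$, and $n^u\equiv0$ for
$\gamma_0\in[\frac43,2)$.

2. \emph{The first mass maximum.} Let $\gamma_0>\frac43$. Suppose that $M'\ge0$
on $(0,\mu_1]$ and $M'<0$ on $(\mu_1,\mu_2)$. Since $\Theta$ is positive and
starts below $\pi$, it lies in $(0,\pi]$ on the first interval and in
$(\pi,2\pi)$ on the second. The star therefore has no unstable mode for
$\mu\le\mu_1$, and exactly one for $\mu_1<\mu<\mu_2$.

\end{document}
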